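\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\sA}{\mathsf A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tp}{T_{\mathrm{perc}}}
\newcommand{\Td}{T_{\mathrm{det}}}

\title{Percolation time, entropy and sub-Poisson comparison\\ in mobile geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

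\begin{document}
\maketitle

\begin{abstract}
Let the nodes of a supercritical Poisson continuum percolation model move as independent Brownian motions, and let $\Tp$ be the first time at which a given target belongs to an infinite component. Peres, Sinclair, Sousi and Stauffer determined the tail of $\Tp$ up to a power of $\log t$ in the exponent. We close this gap in every dimension. For $d\ge3$ the tail is exponential. In the plane we find the exact constant:
\[
\PP(\Tp>t)=\exp\Bigl(-\bigl(2\pi(\sqrt\lambda-\sqrt{\lambda_c})^2+o(1)\bigr)\frac t{\log t}\Bigr),
\]
where $\lambda$ is the intensity and $\lambda_c$ its critical value. The percolation time therefore has the same order of decay as the detection time, but in the plane with a strictly smaller constant. The proof uses the fact that perturbed lattices are sub-Poisson, and so obey the same Peierls estimates as a Poisson process. We apply this at every scale, and pass to the conditioned dynamics by an entropy inequality.
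\end{abstract}

\section{Introduction}

\paragraph{Heuristic}
Scatter nodes in $\R^d$, $d\ge2$, as a Poisson process of intensity $\lambda$, let them diffuse independently, and at each moment link any two that are within distance $1$. When $\lambda$ exceeds the critical intensity $\lambda_c$, the graph has an infinite component. What is the cheapest way to keep a given target out of this component for a long time $t$? One could keep all the nodes away from the target. It should be enough, however, to thin them out until its neighbourhood is subcritical. Holding a density profile $g^2$ against diffusion costs entropy $\frac12\int|\nabla g|^2$ per unit of time. In the plane, the best profile with $g=\sqrt{\lambda_c}$ near the target and $g=\sqrt\lambda$ at distance $\sqrt t$ costs about $2\pi(\sqrt\lambda-\sqrt{\lambda_c})^2/\log t$. For $d\ge3$ the cost is of constant order.

The weak point of this reasoning is that membership of the infinite component is not a local event. The target can also be cut off by a thin barrier at any distance, and the shape and scale of the barrier may change with time.

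\paragraph{Percolation time and detection time}
The model is the dynamic Boolean model of van den Berg, Meester and White~\cite{BMW}, also called the mobile geometric graph. The target either stays at the origin or performs an independent Brownian motion. The \emph{detection time} $\Td$ is the first time it is within distance $1$ of a node. The \emph{percolation time} $\Tp\ge\Td$ is the first time it is within distance $1$ of a node of an infinite component. Detection is governed by the volume of the Wiener sausage, and one has (see~\cite{PSSS})
\begin{equation}\label{e.det}
-\log\PP(\Td>t)\sim2\pi\lambda\,\frac t{\log t}\quad(d=2),\qquad
-\log\PP(\Td>t)\asymp t\quad(d\ge3).
\end{equation}
For the percolation time, Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} proved that, for $\lambda>\lambda_c$ and large $t$,
\begin{equation}\label{e.psss}
\PP(\Tp>t)\le\exp\Bigl(-c\,\frac{t}{(\log t)^{3+6/d}}\Bigr).
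\end{equation}
This left open the true order of the exponent, and in particular whether percolation is as fast as detection. We know of no later improvement of~\eqref{e.psss}.

\paragraph{Sharp asymptotics}
We prove that the heuristic is correct. For every $\lambda>\lambda_c$,
\begin{equation}\label{e.main}
-\log\PP(\Tp>t)\sim2\pi\bigl(\sqrt\lambda-\sqrt{\lambda_c}\bigr)^2\frac t{\log t}\quad(d=2),\qquad
-\log\PP(\Tp>t)\asymp t\quad(d\ge3).
\end{equation}

\paragraph{Sub-Poisson comparison}
Our Lemma~\ref{l.sub} is related to an idea of B{\l}aszczyszyn and Yogeshwaran~\cite{BY}. They show that a lattice whose points are replicated and independently displaced is smaller than a Poisson process in the directionally convex ($dcx$) order, provided that the numbers of replicas are convexly smaller than Poisson. They also show that such a comparison suffices to run Peierls arguments, with bounds that depend only on the mean measure. Their results concern a single static configuration.

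Here perturbed lattices arise as conditional laws. Given the numbers of nodes in the cells of a partition, a Poisson process is a perturbed lattice with deterministic numbers of replicas. The Peierls bounds therefore hold \emph{whatever these numbers are}, as long as the mean density is large enough. This uniformity is what we need, because conditioning on $\Tp>t$ distorts the numbers in a way that we do not control. What we do control is a Dirichlet energy of the conditioned configuration. It bounds the entropy relative to the perturbed lattice at every scale. A barrier at distance $R$ is then charged only to the energy spent at distance of order $R$, so that no logarithm is lost in summing over $R$.

\paragraph{Related work}
The percolation time was introduced by Sinclair and Stauffer~\cite{SS}, who obtained a stretched exponential bound. The proof of~\eqref{e.psss} is a multi-scale coupling argument. Stauffer~\cite{St} developed a related scheme for space-time clusters of cells in which a local event of high probability fails. The lattice analogue of the detection problem is studied in~\cite{DGRS}.

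Several of our tools come from elsewhere. Density thresholds that decrease with the scale are used by Kesten and Sidoravicius~\cite{KS} and in~\cite{PSSS}. Deducing local equilibrium from bounds on entropy and Dirichlet form is the method of Guo, Papanicolaou and Varadhan~\cite{GPV}. Lemma~\ref{l.radial} is a version, for empirical densities, of the Hoffmann-Ostenhof inequality~\cite{HO}. The scale $t/\log t$ appears in the large deviations of occupation times found by Cox and Griffeath~\cite{CG}. Our lower bound in the plane follows the tilting strategy of Li and Sznitman~\cite{LS} for disconnection by random interlacements, where a squared difference of square roots also occurs.

\paragraph{Summary of results}
\begin{itemize}
\item For $d\ge3$ \emph{the percolation time has an exponential tail} throughout the supercritical phase (Proposition~\ref{p.main}).
\item For $d=2$ \emph{the logarithm of the tail is determined to first order}, and it differs from that of the detection time by the factor $(1-\sqrt{\lambda_c/\lambda})^2$ (Proposition~\ref{p.main} and Corollary~\ref{c.ratio}).
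\item Both upper bounds follow from a static statement: \emph{every state of small energy and not too large density with respect to the Poisson law connects the origin to a great distance}, with probability bounded below (Proposition~\ref{p.static}).
\end{itemize}

\paragraph{Paper organization}
Section~\ref{s.notation} fixes the model and recalls two facts on static percolation. Section~\ref{s.lattices} contains the sub-Poisson estimates and their transfer to states of small energy. Section~\ref{s.static} proves the static statement, and Section~\ref{s.tail} proves~\eqref{e.main}. The inequality responsible for the constant $2\pi$ is proved in the Appendix.

\section{Notions and notation}\label{s.notation}

We write $|x|$ and $\|x\|$ for the Euclidean and the supremum norm, and $|D|$ for the volume of $D$. Diameters are taken in the supremum norm. For a configuration $\omega$ of nodes, $\omega(D)$ is the number of nodes in $D$, the \emph{density} of $D$ is $\omega(D)/|D|$, and $\langle g,\omega\rangle=\sum_{x\in\omega}g(x)$. The positive constants $c,C$ may change from line to line.

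\subsection{Mobile geometric graph}
Let $\Pi_0$ be a Poisson process of intensity $\lambda$ on $\R^d$, $d\ge2$. Its nodes perform independent standard Brownian motions, and $\Pi_s$ is the configuration at time $s$. The graph of \emph{range} $\sigma$ links nodes at Euclidean distance at most $\sigma$. Unless we say otherwise the range is $1$; by scaling, this loses no generality. The critical intensity for range $1$ is $\lambda_c$.

The target $(U_s)$ is either identically $0$ or a standard Brownian motion from $0$, independent of the nodes. We say that a point is \emph{joined} to a node $x$ if it is within distance $1$ of some node in the component of $x$. Thus $\Tp$ is the infimum of the times $s$ at which $U_s$ is joined to a node of an infinite component of $\Pi_s$. The law of the whole system is $\PP$.

\subsection{Static percolation}
A cube of side $s$ is \emph{well connected} at range $\sigma$ if the graph of range $\sigma$ on the nodes in the cube has a component that comes within distance $\sigma$ of every face, and all its other components have diameter less than $s/6$. We call the former the \emph{main component}. We use two known facts about a Poisson process of intensity $\mu$ on $\R^d$, $d\ge2$; see~\cite{PP} and~\cite[Chapter~10]{Pen}.
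\begin{itemize}
\item[(P1)] If $\mu\sigma^d>\lambda_c$, then for large $s$ a given cube of side $s$ is well connected at range $\sigma$ with probability at least $1-e^{-cs}$.
\item[(P2)] If $\mu\sigma^d<\lambda_c$, then for large $s$ the probability that a component of range $\sigma$ has a node in a given unit cube and has diameter at least $s$ is at most $e^{-cs}$.
\end{itemize}

\subsection{States and their energy}
Let $\T$ be a $d$-dimensional flat torus, identified with a cube centred at $0$. Let $\sP$ be the law of the Poisson process of intensity $\lambda$ on $\T$. A function $f$ of the configuration is a sequence of symmetric functions on $\T^n$, $n\ge0$. We assume that these are in $H^1(\T^n)$, and write $\nabla_i$ for the gradient in the $i$th node. The \emph{energy} of $f$ in $W\subset\T$, and its total energy, are
\[
\cE_W(f)=\frac12\,\sE\sum_{i:\,x_i\in W}|\nabla_if|^2,\qquad \cE(f)=\cE_\T(f).
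\]
A \emph{state} is a function $f\ge0$ with $\sE f^2=1$ and $\cE(f)<\infty$. It defines the probability measure $\sP_f=f^2\,\sP$, with expectation $\sE_f$.

A \emph{cell of size $r$} is, up to its boundary, a translate of $rD_0$ embedded in $\T$, where $D_0$ is one of the three connected Lipschitz domains
\[
(0,1)^d,\qquad(-8,8)^d\setminus[-1,1]^d,\qquad(-16,16)^d\setminus[-1,1]^d.
\]
For a family $\cD$ of disjoint cells, let $\cF_\cD$ be the $\sigma$-field generated by the numbers $\omega(D)$, $D\in\cD$, and by the configuration outside the cells.

\section{Perturbed lattices and states of small energy}\label{s.lattices}

\subsection{Sub-Poisson estimates}
Under $\sP(\cdot\,|\,\cF_\cD)$, each cell $D\in\cD$ contains a prescribed number of independent uniform nodes. This is a perturbed lattice in the sense of~\cite[Section~6.1]{BY}. A constant is convexly smaller than the Poisson variable with the same mean, so the process is $dcx$ sub-Poisson by~\cite[Proposition~6.1]{BY}. We need the following consequence, in the spirit of~\cite[Lemma~5.2]{BY}, and include its short proof. Let $m(x)$ be the density of the cell containing $x$.

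\begin{lem}\label{l.sub}
Let $g$ be supported in the union of the cells, with $0\le g\le1/v$ and $\int g=1$. Let $0\le\theta_-<\theta_+\le\lambda$, and put $p=\exp(-(\theta_+-\theta_-)^2v/(4\lambda))$.
\begin{enumerate}
\item If $m\ge\theta_+$ on $\{g>0\}$, then $\sP(\langle g,\omega\rangle\le\theta_-\,|\,\cF_\cD)\le p$.
\item If $m\le\theta_-$ on $\{g>0\}$, then $\sP(\langle g,\omega\rangle\ge\theta_+\,|\,\cF_\cD)\le p$.
\end{enumerate}
Without conditioning, the first bound holds with $\theta_+=\lambda$.
\end{lem}

\begin{proof}
For real $s$, the inequality $1+y\le e^y$ gives
\[
\sE\bigl(e^{s\langle g,\omega\rangle}\,\big|\,\cF_\cD\bigr)
=\prod_{D\in\cD}\Bigl(1+\frac1{|D|}\int_D(e^{sg}-1)\Bigr)^{\omega(D)}
\le\exp\int(e^{sg}-1)\,m .
\]
The right side is the Laplace functional of the Poisson process with intensity $m$. Take $s=\mp(\theta_+-\theta_-)v/(2\lambda)$ in the two cases, and replace $m$ by $\theta_\pm$. Since $|sg|\le1$, we have $\int(e^{sg}-1)\le s+s^2/v$. Markov's inequality gives the result.
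\end{proof}

\subsection{Entropy estimates}
In the next lemma the event $B$ may depend on auxiliary random choices, provided they are made by the same rule under $\sP$ and under $\sP_f$.

\begin{lem}\label{l.ent}
Let $\cD$ be a family of disjoint cells of size $r$ with union $W$, and let $f$ be a state. There is $C=C(d)$ such that the following hold.
\begin{enumerate}
\item If $a>0$ and $\sP(B\,|\,\cF_\cD)\le e^{-a}$ almost surely, then $\sP_f(B)\le C\,(r^2\cE_W(f)+1)/a$.
\item For every event $B$, \ $\sP_f(B)\ge\sE_f\bigl(\sP(B\,|\,\cF_\cD)\bigr)-Cr\sqrt{\cE_W(f)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The uniform measure on a bounded connected Lipschitz domain satisfies a logarithmic Sobolev inequality. The constant scales as $r^2$ and is unchanged under products; see~\cite[Chapters~5 and~6]{BGL}. Write $\cF=\cF_\cD$ and
\[
\Ent(f^2\,|\,\cF)=\sE(f^2\log f^2\,|\,\cF)-\sE(f^2\,|\,\cF)\log\sE(f^2\,|\,\cF).
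\]
The conditional law is a product of uniform measures on cells, so
\begin{equation}\label{e.lsi}
\sE\,\Ent(f^2\,|\,\cF)\le Cr^2\cE_W(f).
\end{equation}
The variational formula for entropy gives
\[
a\,\sE(f^2\one_B\,|\,\cF)\le\Ent(f^2\,|\,\cF)+\sE(f^2\,|\,\cF)\log\sE(e^{a\one_B}\,|\,\cF).
\]
In case~1 the last logarithm is at most $\log2$, and we take expectations. For case~2, the left side of~\eqref{e.lsi} is the entropy of $\sP_f$ relative to $\sE(f^2\,|\,\cF)\,\sP$. Apply Pinsker's inequality.
\end{proof}

The two lemmas together say that different averages over one cell can disagree only at the price of energy in that cell.

\begin{cor}\label{c.compare}
Let $D$ be a cell of size $r$, and let $g_1,g_2$ be probability densities supported in $D$ and bounded by $Mr^{-d}$. For $0<\delta\le\theta\le\lambda$ and every state $f$,
\[
\sP_f\bigl(\langle g_1,\omega\rangle\ge\theta,\ \langle g_2,\omega\rangle\le\theta-\delta\bigr)
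\le C\delta^{-2}\bigl(r^{2-d}\cE_D(f)+r^{-d}\bigr),
\]
with $C=C(d,\lambda,M)$.
\end{cor}

\begin{proof}
Take $\cD=\{D\}$. If the density of $D$ is at most $\theta-\delta/2$, apply Lemma~\ref{l.sub}(2) to $g_1$. Otherwise apply Lemma~\ref{l.sub}(1) to $g_2$. In both cases the conditional probability is at most $e^{-c\delta^2r^d}$. Now use Lemma~\ref{l.ent}(1).
\end{proof}

\section{Percolation in states of small energy}\label{s.static}

\subsection{Auxiliary discrete models}
Let $\lambda_0\in(\lambda_c,\lambda)$ be given. Fix intensities and a range $\sigma<1$ such that
\[
\lambda_c<\lambda_4<\lambda_3<\lambda_2<\lambda_1<\lambda_0<\lambda,\qquad\lambda_4\sigma^d>\lambda_c .
\]
A large integer $\ell$, depending only on these numbers and on $d$, will be chosen in Lemma~\ref{l.peierls}. Put $r_j=2^j\ell$. A \emph{$j$-cube} is a set $r_j(z+[0,1)^d)$ with $z\in\Z^d$. For a cube $Q$, let $\hat Q$ be the concentric cube with three times the side. Two $j$-cubes are \emph{$*$-adjacent} if their closures meet.

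Given a large $t$, let $K$ be the least integer with $r_K\ge t^2$, and let $\T$ have side $64r_K$. The event of interest is
\[
\sA=\{0\text{ is joined to a node }x\text{ with }\|x\|\ge3r_K\}.
\]
It depends only on the nodes with $\|x\|\le3r_K+1$. For $1\le k\le K$ put
\[
A_k=[-8r_k,8r_k)^d\setminus[-r_k,r_k)^d,\qquad m_k=\omega(A_k)/|A_k| .
\]
The annulus $A_k$ is a cell of size $r_k$ and a union of $k$-cubes. Every point lies in at most three annuli, so
\begin{equation}\label{e.overlap}
\sum_k\cE_{A_k}(f)\le3\,\cE(f).
\end{equation}

We now thin the configuration. For each $0$-cube $Q$, take an independent Poisson variable $N_Q$ of mean $\lambda_4\ell^d$, and \emph{select} $\min(N_Q,\omega(Q))$ of the nodes of $Q$ uniformly at random. Call $Q$ \emph{good} if $\hat Q$ is well connected at range $\sigma$ for the selected nodes, and \emph{bad} otherwise.

Suppose that two good $0$-cubes $Q,Q'$ share a face. The main component of $\hat Q$ contains a path of diameter at least $2\ell-2$ inside $\hat Q\cap\hat Q'$, and this path lies in the main component of $\hat Q'$. Hence the main components along a face-to-face path of good cubes all belong to one component of range $\sigma$.

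A \emph{barrier at scale $k$} is a $*$-adjacent path of bad $0$-cubes $Q$, all with $\hat Q\subset A_k$, whose two end cubes have centres at distance at least $r_k$ in the supremum norm.

The goal of this section is the following statement.

\begin{prop}\label{p.static}
There are $c_*>0$ and $t_0$ with the following property. Let $t\ge t_0$, and let $f$ be a state on $\T$ such that
\begin{equation}\label{e.hyp}
f^2\le e^t,\qquad
\cE(f)\le\begin{cases}2\pi(\sqrt\lambda-\sqrt{\lambda_0})^2/\log t,&d=2,\\ c_*,&d\ge3.\end{cases}
\end{equation}
Then $\sP_f(\sA)\ge c_*$.
\end{prop}

\subsection{A Peierls estimate in one annulus}

\begin{lem}\label{l.peierls}
If $\ell$ is large enough, there is $C$ such that for all $t$, all $1\le k\le K$ and all states $f$,
\[
\sP_f\bigl(m_k\ge\lambda_2\text{ and there is a barrier at scale }k\bigr)\le C\bigl(\cE_{A_k}(f)+2^{-k}\bigr).
\]
\end{lem}

\begin{proof}
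Constants in this proof do not depend on $\ell$.

\emph{Seeds and defects.} For $0\le j\le k$ put $w_j=\min(j+1,k-j+1)^{-2}$, so that $\sum_jw_j<4$. Define thresholds by
\[
\mu_0=\lambda_3,\qquad\mu_{j+1}=\mu_j+\tfrac14(\lambda_2-\lambda_3)w_j .
\]
Then $\mu_{k+1}\le\lambda_2$. The \emph{parent} of a $j$-cube in $A_k$ is the $(j+1)$-cube containing it if $j<k$, and is $A_k$ itself if $j=k$. A $j$-cube in $A_k$ is a \emph{$j$-seed} if its density is less than $\mu_j$ while that of its parent is at least $\mu_{j+1}$. A $0$-cube $Q$ with $\hat Q\subset A_k$ is a \emph{defect} if it is bad although all the $0$-cubes in $\hat Q$ have density at least $\lambda_3$. Seeds and defects are called \emph{pieces}.

\emph{A barrier contains many pieces of one kind.} Suppose that $m_k\ge\lambda_2$ and that there is a barrier. A $0$-cube in $A_k$ of density less than $\lambda_3$ lies in a seed, namely its largest ancestor whose density is below the threshold of its level. So each cube of the barrier is contained in $\hat P$ for some piece $P$.

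The closure of the barrier is connected and has diameter at least $r_k$. Hence there are distinct pieces $P_1,P_2,\dots$ such that the closures of consecutive $\hat P_i$ meet and the sides of the $P_i$ add up to at least $r_k/3$. Stop the sequence as soon as the sum reaches $r_k/3$. The sum is then at most $4r_k/3$, so the polygonal line through the centres has length at most $4r_k$ in the supremum norm. For each $j\le k$, the $j$-cubes that this line meets form a $*$-connected set with at most $C_12^{k-j}$ elements, where $C_1=C_1(d)$. Since $1+\sum_jw_j<5$, one of the following events occurs:
\begin{itemize}
\item[$B_j$:] some $*$-connected set of at most $C_12^{k-j}$ $j$-cubes contains at least $w_j2^{k-j}/15$ $j$-seeds (here $0\le j\le k$);
\item[$B_*$:] some $*$-connected set of at most $C_12^{k}$ $0$-cubes contains at least $2^k/15$ defects.
\end{itemize}
The number of ways to choose such a set of $j$-cubes meeting $A_k$, together with a subset of it, is at most $\exp(C2^{k-j})$.

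\emph{Seeds.} Let $\cD$ be the family of parents of the $j$-cubes in $A_k$. Given $n$ such $j$-cubes, apply Lemma~\ref{l.sub}(1) to the normalized indicator of their union. The conditional probability that all of them are seeds is at most $\exp(-cw_j^2r_j^dn)$; it is zero if one of their parents has density less than $\mu_{j+1}$. Therefore
\[
\sP(B_j\,|\,\cF_\cD)\le\exp\bigl(C2^{k-j}-cw_j^3r_j^d2^{k-j}\bigr).
\]
We have $w_j^3r_j^d\ge\ell^d2^{jd}(j+1)^{-6}\ge c\ell^d$. For large $\ell$ the first term in the exponent is thus at most half of the second in absolute value. By Lemma~\ref{l.ent}(1), and because $d\ge2$,
\[
\sP_f(B_j)\le C\,\frac{r_j^2\cE_{A_k}(f)+1}{w_j^3r_j^d2^{k-j}}
\le C\,\frac{(k-j+1)^6}{2^{k-j}}\,\cE_{A_k}(f)+C\,\frac{(j+1)^6}{2^{j}}\,2^{-k}.
\]
The sum over $j$ is at most $C(\cE_{A_k}(f)+2^{-k})$.

\emph{Defects.} Now let $\cD$ be the family of $0$-cubes in $A_k$, and condition on $\cF_\cD$. Realize the nodes of a cube $Q'$ as the first $\omega(Q')$ terms of an infinite independent uniform sequence, and the selected nodes as the first $\min(N_{Q'},\omega(Q'))$ terms. The first $N_{Q'}$ terms form a Poisson process of intensity $\lambda_4$. So, if all the $0$-cubes in $\hat Q$ have density at least $\lambda_3$, the selected nodes in $\hat Q$ coincide with such a Poisson process unless some $N_{Q'}$ exceeds $\lambda_3\ell^d$.

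By (P1), the conditional probability that $Q$ is a defect is at most some $p(\ell)$, and $p(\ell)\to0$ as $\ell\to\infty$. These events are conditionally independent for cubes with disjoint $\hat Q$. Among any $n$ cubes there are at least $3^{-d}n$ with disjoint $\hat Q$. For large $\ell$ we get
\[
\sP(B_*\,|\,\cF_\cD)\le\exp(C2^k)\,p(\ell)^{3^{-d}2^k/15}\le\exp(-2^k).
\]
Lemma~\ref{l.ent}(1) gives $\sP_f(B_*)\le C(\ell^2\cE_{A_k}(f)+1)2^{-k}$. Fixing $\ell$ completes the proof.
\end{proof}

From now on $\ell$ is fixed, and constants may depend on it. They do not depend on $t$, on $f$, or on the integer $k_0$ introduced below.

\subsection{Densities of the annuli}
In the plane we need a smooth version of $m_k$. Fix a smooth probability density $\varphi$ supported in $[-\frac12,\frac12]$, and define
\begin{equation}\label{e.rho}
\rho(u)=\sum_{x\in\omega}\frac{\varphi(\log|x|-u)}{2\pi|x|^2}.
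\end{equation}
This is $\langle g,\omega\rangle$ for a probability density $g$. When $u=u_k:=\log(4r_k)$, the function $g$ is supported in $A_k$ and bounded by $Cr_k^{-2}$. For $\varepsilon>0$ and $u_-<u_+$ put
\begin{equation}\label{e.J}
J=\int_{u_-}^{u_+}\Bigl(\frac{d}{du}\sqrt{\rho(u)+\varepsilon}\Bigr)^2du .
\end{equation}
Lemma~\ref{l.radial} in the Appendix states that
\begin{equation}\label{e.radial}
\bigl(\pi-C\varepsilon^{-1}e^{-2u_-}\bigr)\,\sE_fJ\le\cE(f)+Ce^{-2u_-},
\end{equation}
provided the bracket is positive and the disc of radius $e^{u_++1/2}$ embeds in $\T$.

\begin{lem}\label{l.dens}
There are $c_0>0$ and $C$ such that the following holds for each fixed $k_0\ge1$. Let $f$ be a state with $f^2\le e^t$, which for $d=2$ also satisfies the energy bound in~\eqref{e.hyp}. Then
\[
\sP_f\bigl(m_k\ge\lambda_2\text{ for all }k_0\le k\le K\bigr)\ge c_0-C\bigl(2^{-k_0}+\cE(f)\bigr)-o(1),
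\]
where $o(1)\to0$ as $t\to\infty$, uniformly in $f$.
\end{lem}

\begin{proof}
Put $\delta=(\lambda_1-\lambda_2)/9$. Let $k_2$ be the least $k$ with $r_k\ge\sqrt t\log t$. Let $k_1$ be the least $k$ with $r_k\ge\log t$ if $d=2$, and let $k_1=k_2$ if $d\ge3$. For large $t$ we have $k_0<k_1\le k_2<K$.

\emph{Large scales.} By Lemma~\ref{l.sub} and the bound $f^2\le e^t$,
\begin{equation}\label{e.large}
\sum_{k=k_2}^K\sP_f(m_k<\lambda_1)\le e^t\sum_{k\ge k_2}e^{-cr_k^d}=o(1).
\end{equation}

\emph{Intermediate scales.} We claim that for some $c_0>0$,
\begin{equation}\label{e.mid}
\sP_f\bigl(m_k\ge\lambda_1-\delta\text{ for all }k_1\le k\le K\bigr)\ge c_0-o(1).
\end{equation}
For $d\ge3$ this follows from~\eqref{e.large}, with $c_0=1$. Let $d=2$, and take $\varepsilon=(\lambda_0-\lambda_1)/2$, $u_-=u_{k_1}$ and $u_+=u_{k_2}$. Then $e^{-2u_-}\le(\log t)^{-2}$ and $u_+-u_-=(\frac12+o(1))\log t$. By~\eqref{e.radial} and~\eqref{e.hyp},
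\[
(u_+-u_-)\,\sE_fJ\le(\sqrt\lambda-\sqrt{\lambda_0})^2+o(1).
\]
As in~\eqref{e.large}, $\sP_f(\rho(u_+)<\lambda-\varepsilon)=o(1)$. If $\rho(u_+)\ge\lambda-\varepsilon$ and $\rho(u)<\lambda_1$ for some $u\in[u_-,u_+]$, then the Cauchy--Schwarz inequality gives $(u_+-u_-)J\ge(\sqrt\lambda-\sqrt{\lambda_1+\varepsilon})^2$. By Markov's inequality,
\[
\sP_f\bigl(\rho\ge\lambda_1\text{ on }[u_-,u_+]\bigr)\ge c_0-o(1),\qquad
c_0:=1-\frac{(\sqrt\lambda-\sqrt{\lambda_0})^2}{(\sqrt\lambda-\sqrt{\lambda_1+\varepsilon})^2}>0 .
\]
Corollary~\ref{c.compare} and~\eqref{e.overlap} give
\[
\sum_{k=k_1}^{k_2}\sP_f\bigl(\rho(u_k)\ge\lambda_1,\ m_k<\lambda_1-\delta\bigr)\le C\bigl(\cE(f)+r_{k_1}^{-2}\bigr)=o(1).
\]
Together with~\eqref{e.large}, this proves~\eqref{e.mid}.

\emph{Small scales.} Put $\theta_{k_1}=\lambda_1-\delta$, and for $k_0\le i<k_1$ put
\[
\theta_i=\theta_{i+1}-\delta_i,\qquad\delta_i=\delta\bigl(2^{-i/4}+1/k_1\bigr).
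\]
Since $\sum_{i\ge0}2^{-i/4}<7$, all the $\theta_i$ are at least $\lambda_2$. The set $A_i\cup A_{i+1}$ is a cell of size $r_i$, so by Corollary~\ref{c.compare}
\[
\sP_f(m_{i+1}\ge\theta_{i+1},\ m_i<\theta_i)\le C\min(2^{i/2},k_1^2)\bigl(r_i^{2-d}\cE(f)+r_i^{-d}\bigr).
\]
Sum over $k_0\le i<k_1$. The terms containing $r_i^{-d}$ contribute at most $C2^{-k_0}$. The other terms contribute at most $C\cE(f)$ if $d\ge3$. If $d=2$ they contribute at most $Ck_1^3\cE(f)$, which is $o(1)$ because $k_1=O(\log\log t)$. The lemma now follows from~\eqref{e.mid}.
\end{proof}

\subsection{Joining the origin}

\begin{proof}[Proof of Proposition~\ref{p.static}]
Let $G$ be the event that, for every $k_0\le k\le K$, we have $m_k\ge\lambda_2$ and there is no barrier at scale $k$. By Lemmas~\ref{l.peierls} and~\ref{l.dens} and by~\eqref{e.overlap},
\[
\sP_f(G)\ge c_0-C\bigl(2^{-k_0}+\cE(f)\bigr)-o(1).
\]
Fix $k_0$ so large that $C2^{-k_0}\le c_0/4$ and $\lambda_2|A_{k_0}|\ge M$, where $M=\lceil16\sqrt d\,r_{k_0}\rceil+1$. Then $\sP_f(G)\ge c_0/2$ when $t$ is large and $\cE(f)$ is small.

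Consider the $0$-cubes with index $z\in\Z^2\times\{0\}^{d-2}$ whose centres have supremum norm between $4r_{k_0}$ and $4r_K$. They form a planar annulus. By planar duality, it contains either a face-to-face path of good cubes from its inner to its outer boundary, or a $*$-circuit of bad cubes around its hole.

Suppose there is such a circuit. Let $x$ be the centre of one of its cubes, and choose $k\in[k_0,K]$ with $3r_k\le\|x\|<6r_k$. The circuit surrounds the origin, so it contains a cube with centre at distance more than $r_k$ from $x$. Follow it from $x$ until the distance first equals $r_k$. The centres visited have norms in $[2r_k,7r_k]$, so this part of the circuit is a barrier at scale $k$. Hence on $G$ the path of good cubes exists.

Let $D=[-8r_{k_0},8r_{k_0})^d$. The path of good cubes yields a path of nodes, with steps of length at most $\sigma$, from $D$ to a node of norm at least $3r_K$. Consider its part after the last visit to $D$. We see that $G$ implies the following event $E$:
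\begin{quote}
$\omega(D)\ge M$, and some node $y\notin D$ within distance $\sigma$ of $D$ is connected, through nodes outside $D$, to a node of norm at least $3r_K$.
\end{quote}
This event is $\cF_{\{D\}}$-measurable.

On $E$, choose a point of $\overline D$ within distance $\sigma$ of $y$. Place $M$ equally spaced points on the segment from $0$ to that point, endpoints included. Their spacing is at most $1/2$. Let $\eta=\min(1/4,1-\sigma)$. If the balls of radius $\eta$ around these points each contain a node, then $\sA$ occurs. Each ball has at least a fraction $2^{-d}$ of its volume in $D$, and $D$ contains at least $M$ independent uniform nodes. Hence $\sP(\sA\,|\,\cF_{\{D\}})\ge q\one_E$ for some $q>0$ that does not depend on $t$ or $f$. By Lemma~\ref{l.ent}(2),
\[
\sP_f(\sA)\ge qc_0/2-Cr_{k_0}\sqrt{\cE(f)}.
\]
This is at least $qc_0/4$ when $\cE(f)$ is small. It remains to take $c_*\le qc_0/4$ small enough and $t_0$ large enough.
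\end{proof}

\section{Tail of the percolation time}\label{s.tail}

We can now state and prove the main result of the paper.

\begin{prop}\label{p.main}
Let $\lambda>\lambda_c$, and let the target be fixed or perform an independent standard Brownian motion.
\begin{enumerate}
\item If $d=2$, then
\[
\lim_{t\to\infty}\frac{\log t}{t}\,\log\PP(\Tp>t)=-2\pi\bigl(\sqrt\lambda-\sqrt{\lambda_c}\bigr)^2 .
\]
\item If $d\ge3$, there are $c,C>0$, depending on $d$ and $\lambda$, such that for all large $t$
\[
e^{-Ct}\le\PP(\Tp>t)\le e^{-ct}.
\]
\end{enumerate}
\end{prop}

Comparison with~\eqref{e.det} gives the following.

\begin{cor}\label{c.ratio}
For $d=2$ and $\lambda>\lambda_c$,
\[
\lim_{t\to\infty}\frac{\log\PP(\Tp>t)}{\log\PP(\Td>t)}=\Bigl(1-\sqrt{\lambda_c/\lambda}\Bigr)^2<1 .
\]
\end{cor}

\subsection{Upper bounds}

\begin{proof}[Proof of the upper bounds in Proposition~\ref{p.main}]
Fix $\lambda_0\in(\lambda_c,\lambda)$, and use the notation of Section~\ref{s.static}. Let $Y_s=\Pi_s-U_s$ be the configuration seen from the target. For each $s$ it is a Poisson process of intensity $\lambda$.

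\emph{Reduction to finite distance.} Suppose that $Y_s\in\sA$ and that all the cubes $[-2^jr_K,2^jr_K]^d$, $j\ge0$, are well connected for $Y_s$. Then the origin is joined to the main component of the first cube, and each main component is contained in the next. So the target is joined to an infinite component. By (P1), the probability that one of these cubes is not well connected is at most $Ce^{-cr_K}$. By Fubini's theorem and Markov's inequality, the set of $s\in[0,t]$ at which this happens has measure at least $1$ with probability at most $Cte^{-cr_K}$. Outside this event, $\Tp>t$ implies $\int_0^t\one_\sA(Y_s)\,ds<1$. Therefore
\[
\PP(\Tp>t)\le e\;\EE\exp\Bigl(-\int_0^t\one_\sA(Y_s)\,ds\Bigr)+Cte^{-ct^2}.
\]

\emph{Reduction to the torus.} Keep only the nodes that start in $[-32r_K,32r_K)^d$, and project their positions relative to the target onto $\T$. Call the resulting process $\tilde Y_s$. Suppose that up to time $t$ the target stays within distance $r_K$ of the origin, and that every node stays within distance $\max(r_K,\|x\|/2)$ of its starting point $x$. Then $Y_s$ and $\tilde Y_s$ agree on $\{\|x\|\le3r_K+1\}$ for all $s\le t$. By the Gaussian tail bound, this supposition fails with probability at most $Cr_K^de^{-cr_K^2/t}$. Thus, for large $t$,
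\begin{equation}\label{e.Z}
\PP(\Tp>t)\le eZ+e^{-ct^2},\qquad Z:=\EE\exp\Bigl(-\int_0^t\one_\sA(\tilde Y_s)\,ds\Bigr).
\end{equation}

\emph{A state of small energy.} The process $\tilde Y$ starts from $\sP$ and is reversible with respect to $\sP$. Its generator is
\[
\mathcal L=\frac12\sum_i\Delta_i+\frac\kappa2\Bigl(\sum_i\nabla_i\Bigr)\cdot\Bigl(\sum_i\nabla_i\Bigr),
\]
with $\kappa=0$ for the fixed target and $\kappa=1$ for the Brownian one. The operator $\cH=-\mathcal L+\one_\sA$ is self-adjoint and nonnegative on $L^2(\sP)$. Put $\psi=e^{-t\cH/2}1$. By the Feynman--Kac formula, $0\le\psi\le1$ and $\sE\psi^2=Z$. Also $Z\ge e^{-t}$. So $f=\psi/\sqrt Z$ satisfies $\sE f^2=1$ and $f^2\le e^t$.

Let $\nu$ be the spectral measure of $\cH$ for the constant function $1$. The spectral measure for $f$ is $\nu_f(dy)=Z^{-1}e^{-ty}\nu(dy)$. By Jensen's inequality,
\[
\frac1Z=\int e^{ty}\,\nu_f(dy)\ge\exp\Bigl(t\int y\,\nu_f(dy)\Bigr)=\exp\bigl(t\,\sE(f\cH f)\bigr).
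\]
The term with $\kappa$ contributes a nonnegative amount to $\sE(f\cH f)$. Hence $f$ is a state and
\begin{equation}\label{e.energy}
\cE(f)+\sP_f(\sA)\le-\frac{\log Z}t .
\end{equation}

By Proposition~\ref{p.static}, for large $t$ either $\sP_f(\sA)\ge c_*$ or the energy bound in~\eqref{e.hyp} fails. For $d\ge3$, both alternatives give $Z\le e^{-c_*t}$. For $d=2$ and large $t$, both give
\[
Z\le\exp\bigl(-2\pi(\sqrt\lambda-\sqrt{\lambda_0})^2\,t/\log t\bigr).
\]
Insert these bounds in~\eqref{e.Z}, and for $d=2$ let $\lambda_0$ decrease to $\lambda_c$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bounds in Proposition~\ref{p.main}]
For $d\ge3$ the bound follows from $\Tp\ge\Td$ and~\eqref{e.det}. Let $d=2$. It suffices to bound from below the probability that the target is joined to no infinite component during $[0,t]$, and then to replace $t$ by $t+1$. Write $B(r)$ for the closed disc of radius $r$ around $0$.

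\emph{A tilted system.} Fix $\mu\in(0,\lambda_c)$ and $\eta>0$. Choose a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with $\int\chi'^2\le1+\eta$. Put $R=(\log t)^2$, $S=\sqrt t/\log t$, and
\[
g(x)=\sqrt\mu+(\sqrt\lambda-\sqrt\mu)\,\chi\Bigl(\frac{\log(|x|/R)}{\log(S/R)}\Bigr).
\]
Then
\begin{equation}\label{e.cap}
\frac12\int|\nabla g|^2\le\frac{\pi(1+\eta)(\sqrt\lambda-\sqrt\mu)^2}{\log(S/R)}
=\bigl(2\pi(1+\eta)+o(1)\bigr)\frac{(\sqrt\lambda-\sqrt\mu)^2}{\log t}.
\end{equation}
Under $\PP'$, let the nodes start from a Poisson process of intensity $g^2$ and follow independent diffusions with generator $\frac12\Delta+\nabla\log g\cdot\nabla$. The measure $g^2dx$ is invariant for this diffusion. So at each time the nodes in $B(R)$ form a Poisson process of intensity $\mu$.

Under $\PP$ and $\PP'$, the trajectories on $[0,t]$ form Poisson processes on path space, with intensity measures $\Lambda$ and $\Lambda'$, say. By the formulas of Girsanov and It\^o,
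\[
h(\gamma):=\frac{d\Lambda'}{d\Lambda}(\gamma)=\frac{g(\gamma_0)g(\gamma_t)}\lambda\exp\Bigl(-\int_0^t\frac{\Delta g}{2g}(\gamma_s)\,ds\Bigr).
\]
This function is bounded away from $0$ and $\infty$. It equals $1$ except on the paths that meet $B(S)$, and these have finite $\Lambda$-measure. The entropy of $\PP'$ relative to $\PP$ is therefore
\begin{align}
H&=\int\log h\,d\Lambda'+\int(1-h)\,d\Lambda\notag\\
&=\int g^2\log\frac{g^2}\lambda+\frac t2\int|\nabla g|^2+\int(\lambda-g^2)
\ \le\ \frac t2\int|\nabla g|^2+\lambda\pi S^2.\label{e.H}
\end{align}
Here we used the invariance of $g^2dx$ for the first integral, and integrated first over the path given $\gamma_0$ in the second.

\emph{The tilted system is subcritical near the origin.} Let $F$ be the event that at no time in $[0,t]$ does a component meet both $B(R/4)$ and the complement of $B(R/2)$. We show that $\PP'(F)\to1$.

Choose $\zeta\in(0,1)$ with $\mu(1+2\zeta)^2<\lambda_c$, and divide $[0,t]$ into $\lceil t^2\rceil$ equal intervals. The drift $\nabla\log g$ is bounded by $1$ for large $t$. Consider the pairs of a node and an interval such that, during the interval, the node visits $B(R)$ and moves more than $\zeta$ from its position at the start of the interval. Their expected number is at most $Ct^2R^2e^{-ct}$.

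If there is no such pair and $F$ fails, then at the start of some interval the nodes in $B(R)$ contain a path of range $1+2\zeta$ and diameter at least $R/8$. By (P2) this has probability at most $Ct^2R^2e^{-cR}$, which tends to $0$.

\emph{Conclusion.} The entropy inequality gives $\PP'(F)\log(1/\PP(F))\le H+\log2$. By~\eqref{e.cap} and~\eqref{e.H},
\[
\log\PP(F)\ge-\bigl(2\pi(1+\eta)+o(1)\bigr)(\sqrt\lambda-\sqrt\mu)^2\frac t{\log t}.
\]
Independently of the nodes, the target stays in $B(R/4-1)$ up to time $t$ with probability at least $ce^{-Ct/R^2}$, and $t/R^2=o(t/\log t)$. If this happens and $F$ occurs, then the target is joined to no infinite component during $[0,t]$. Let $\eta\downarrow0$ and $\mu\uparrow\lambda_c$.
\end{proof}

\section{Concluding remarks}
The heuristic of the Introduction supposed that thin barriers offer no saving over a subcritical neighbourhood of the target. Lemma~\ref{l.peierls} and~\eqref{e.overlap} are the precise form of this. The probability of a barrier inside a dense annulus, at any scale beyond $k_0$, is bounded by a constant times $\cE(f)+2^{-k_0}$. In the plane the energy is of order $1/\log t$, so such barriers are negligible and only the radial profile of the density matters.

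Two questions are not settled here. For $d\ge3$ the energy is of constant order, and our argument does not identify the exponential rate. We expect the rate to depend on the microscopic structure of the model, and not only on $\lambda$ and $\lambda_c$. Second, inequality~\eqref{e.energy} uses reversibility. It covers the fixed and the Brownian target, but not a target that follows an arbitrary prescribed path.

\appendix
\section{Energy of the radial density}

The following lemma was used in the proof of Lemma~\ref{l.dens}. Recall $\rho$ and $J$ from~\eqref{e.rho} and~\eqref{e.J}.

\begin{lem}\label{l.radial}
Let $d=2$, and suppose that the disc of radius $e^{u_++1/2}$ embeds in $\T$. There is a constant $C$, depending only on $\varphi$, such that for every state $f$
\[
\bigl(\pi-C\varepsilon^{-1}e^{-2u_-}\bigr)\,\sE_fJ\le\cE(f)+Ce^{-2u_-},
\]
provided the bracket is positive.
\end{lem}

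\begin{proof}
Fix the number $n$ of nodes. For a smooth vector field $v=(v_1,\dots,v_n)$ on $\T^n$, expand $\int|\nabla f-fv|^2\ge0$ and integrate by parts. This gives
\begin{equation}\label{e.ibp}
\int|\nabla f|^2\ge-\int\bigl(|v|^2+\dv v\bigr)f^2 .
\end{equation}
Write $s_i=\log|x_i|$, and take
\[
v_i=\frac{x_i}{|x_i|^2}\int_{u_-}^{u_+}\varphi(s_i-u)\,h(u)\,du,\qquad h(u)=\frac{\rho'(u)}{2(\rho(u)+\varepsilon)} .
\]
The field is smooth, since $v_i$ vanishes unless $s_i\in[u_--\frac12,u_++\frac12]$. Note that $h$ depends on the configuration, but only through $s_1,\dots,s_n$. All integrals in $u$ below are over $[u_-,u_+]$. By definition,
\[
2\pi\rho(u)=\sum_ie^{-2s_i}\varphi(s_i-u),\qquad2\pi\rho'(u)=-\sum_ie^{-2s_i}\varphi'(s_i-u).
\]
The Cauchy--Schwarz inequality gives $|v|^2\le2\pi\int\rho h^2$. The field $x/|x|^2=\nabla\log|x|$ has zero divergence away from the origin, so
\[
\dv v=-2\pi\int\rho'h+\Sigma,\qquad
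\Sigma:=\sum_ie^{-2s_i}\int\varphi(s_i-u)\,\frac{\partial h(u)}{\partial s_i}\,du .
\]
Consequently
\begin{equation}\label{e.point}
-\bigl(|v|^2+\dv v\bigr)\ge2\pi\int\bigl(\rho'h-(\rho+\varepsilon)h^2\bigr)-|\Sigma|
=2\pi\int\frac{\rho'^2}{4(\rho+\varepsilon)}-|\Sigma|=2\pi J-|\Sigma| .
\end{equation}

It remains to bound $\Sigma$. The derivatives of $\rho(u)$ and of $\rho'(u)$ with respect to $s_i$ are at most $Ce^{-2u}$ in absolute value. Hence
\[
\Bigl|\frac{\partial h(u)}{\partial s_i}\Bigr|\le\frac{Ce^{-2u}}{\rho+\varepsilon}\Bigl(1+\frac{|\rho'|}{\rho+\varepsilon}\Bigr).
\]
Summing over $i$ produces a factor $2\pi\rho\le2\pi(\rho+\varepsilon)$. Moreover,
\[
\frac{|\rho'|}{\rho+\varepsilon}\le1+\frac{\rho'^2}{\varepsilon(\rho+\varepsilon)}.
\]
Therefore $|\Sigma|\le Ce^{-2u_-}(1+J/\varepsilon)$, uniformly in $n$. Insert this and~\eqref{e.point} in~\eqref{e.ibp}, sum over $n$ with the Poisson weights, and divide by $2$.
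\end{proof}

\end{document}
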